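\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nn}{\mathbf n}
\title{\bf On the equation $-\Delta u=e^u$ and the loss of boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small\noindent{\bf Abstract.} Let $\Om\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain and $f\ge0$ any nondecreasing $C^1$ function. If $\int^\infty f(t)t^{-2N/(N-1)}dt$ converges, every weak solution of $-\Delta u=f(u)$ with bounded boundary data is bounded. If it diverges, we prove that every bounded solution with uniformly positive boundary data is a locally uniform limit of solutions with zero boundary data. No upper bound on the growth of $f$ is needed. In particular, in every dimension and for every parameter below the extremal one, the Gelfand problem has a continuum of unbounded stable weak solutions.}

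\smallskip
\noindent{\footnotesize{\it Mathematics Subject Classification.} 35J61, 35J67, 35D30, 31B25.\\
{\it Key words.} Boundary trace, exponential nonlinearity, Gelfand problem, boundary singularities.}

\section{Introduction}

Throughout, $\Om$ is a smooth bounded domain of $\mathbb R^N$, $N\geq2$, with inward unit normal $\nn$, and $\rho(x)=\dist(x,\bd)$. The function $f\in C^1([0,\infty))$ is nonnegative and nondecreasing, the main example being $f(u)=\lambda e^u$. We study nonnegative solutions of
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\Om .
\end{equation}
Given a measure $\mu\geq 0$ on $\bd$, a function $u\in L^1_+(\Om)$ is a {\bf weak solution} (often called very weak) with boundary data $\mu$ if $\rho f(u)\in L^1(\Om)$ and
\begin{equation}\label{weak}
\int_\Om\big(-u\Delta\zeta-f(u)\zeta\big)dx=\int_{\bd}\frac{\partial\zeta}{\partial\nn}\,d\mu\qquad\text{for all }\zeta\in C^2(\overline\Om),\ \zeta|_{\bd}=0 .
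\end{equation}
Equivalently $u=\PP[\mu]+\GG[f(u)]$, where $\PP$ and $\GG$ are the Poisson and Green operators. By the Riesz--Herglotz theorem, each nonnegative solution $u\in C^2(\Om)$ satisfies \eqref{weak} for a unique $\mu$, its {\bf trace}. We write $\Sigma(u)$ for the set of boundary points near which $u$ is unbounded.

When the nonlinearity is an absorption, a weak solution is determined by its boundary measure, and it is bounded if the measure has a bounded density. These two facts underlie the theory of boundary traces \cite{GV,MV}, and in particular V\'eron's study \cite{V} of good measures and removable sets for $-\Delta u+e^u-1=0$. We ask how much of this control survives when the exponential is a source. The known results concern nonlinearities of power growth and involve the exponent
$$q=\frac{N+1}{N-1}.$$

\noindent(i) If $f(u)\le C(1+u^p)$ with $p<q$, weak solutions with zero data are bounded (Bidaut-V\'eron and Vivier \cite{BVV}, Quittner and Souplet \cite{QS}).

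\smallskip
\noindent(ii) For $p>q$, Souplet \cite{So} found unbounded solutions of $-\Delta u=a(x)u^p$ for a suitable bounded coefficient $a$. For $f(u)=u^p$, del Pino, Musso and Pacard \cite{DMP} obtained solutions singular at boundary points when $p\geq q$ is close to $q$, and analogous solutions singular along submanifolds. Their conjecture that point singularities exist up to the Sobolev exponent was recently proved by Ao, Katayama and Wei \cite{AKW} for $N\ge3$ outside a locally finite set of exponents, and by Song and Zou \cite{SZ} in general.

\smallskip
The constructions in (ii) rest on the homogeneity of $u^p$. To our knowledge, no solution with zero data and only boundary singularities was known for $e^u$. We treat all nonlinearities at once. The dividing line is the integral of Gmira and V\'eron \cite{GV}: we call $f$ {\bf supercritical} if
\begin{equation}\label{sup}
\int_1^\infty f(t)\,t^{-1-q}\,dt=\infty .
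\end{equation}
Our main result says that in this case the boundary data can be erased with an arbitrarily small change of the solution inside $\Om$.

\medskip
\noindent{\bf Theorem A.} {\it Assume \eqref{sup}. Let $\Gamma\subset\bd$ be nonempty and relatively open, and let $g,\varphi\in L^\infty_+(\bd)$ with
\begin{equation}\label{phi}
\varphi=0\ \text{ on }\bd\setminus\Gamma,\qquad \operatorname*{ess\,inf}_\Gamma\varphi>0 .
\end{equation}
Let $v$ be any bounded solution of \eqref{eq} with trace $g+\varphi$, and let $\delta>0$. Then there is a continuum of nonnegative solutions $u\in C^2(\Om)$ with trace $g$ such that $\Sigma(u)=\overline\Gamma$ and $|u(x)-v(x)|<\delta$ whenever $\dist(x,\Gamma)\ge\delta$.}

\medskip
Here a continuum means a set of cardinality $2^{\aleph_0}$. We do not assume that $f$ is convex or doubling, nor that $v$ is stable or nondegenerate. Condition \eqref{sup} is sharp.

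\medskip
\noindent{\bf Theorem B.} {\it The following are equivalent.

\noindent{\rm(i)} The integral in \eqref{sup} converges.

\noindent{\rm(ii)} For every $\lambda>0$, all weak solutions of $-\Delta u=\lambda f(u)$ with data in $L^\infty_+(\bd)$ are bounded.

\noindent{\rm(iii)} For every $\lambda>0$, the nonnegative $C^2(\Om)$ solutions of $-\Delta u=\lambda f(u)$ with zero trace form a closed set for locally uniform convergence.}

\medskip
Consider now the Gelfand problem
\begin{equation}\label{gel}
-\Delta u=\lambda e^u\ \text{ in }\Om,\qquad u=0\ \text{ on }\bd .
\end{equation}
A solution is {\bf stable} if $\int_\Om\lambda e^u\xi^2\le\int_\Om|\nabla\xi|^2$ for all $\xi\in C_c^\infty(\Om)$. There is $\lambda^*\in(0,\infty)$ such that \eqref{gel} has a bounded stable solution $u_\lambda$ for $0<\lambda<\lambda^*$ \cite{CR}, exactly one weak solution for $\lambda=\lambda^*$ \cite{Ma}, and none for $\lambda>\lambda^*$ \cite{BCMR}.

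\medskip
\noindent{\bf Theorem C.} {\it Let $0<\lambda<\lambda^*$ and let $\Gamma\subset\bd$ be nonempty and relatively open. Then \eqref{gel} has a continuum of stable weak solutions $u\in C^\infty(\Om)$ such that $\Sigma(u)=\overline\Gamma$ and $u\le2\ln(1/\rho)+C$.}

\medskip
For $N=2$, Brezis and Merle \cite{BM} proved that solutions of \eqref{gel} with $e^u\in L^1(\Om)$ are bounded. Theorem C shows that this fails under the condition $\rho e^u\in L^1(\Om)$ of \eqref{weak}. Brezis and V\'azquez \cite{BV} proved that an unbounded stable solution in $H^1_0(\Om)$ must be extremal. Theorem C shows that, for the exponential, the energy assumption is needed in every domain and dimension. In a ball, it also yields nonradial solutions. In convex domains the approximation extends to solutions with measures as boundary data.

\medskip
\noindent{\bf Corollary D.} {\it Let $\Om$ be convex. Let $v\in C^2(\Om)$ be a positive solution of $-\Delta v=v^p$, $p\ge q$, or a solution of $-\Delta v=\lambda e^v$, $\lambda>0$, with $\inf v>0$. Whatever its trace, $v$ is a locally uniform limit of solutions with zero trace.}

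\medskip
To prove Theorem A we convert a fixed fraction of the boundary data into mass of $\rho f(u)$ lying in a thin boundary layer, and conclude by Baire's theorem. This use of category is familiar from convex integration \cite{DS}. For absorption terms, concentration of the nonlinearity is the subject of the theory of reduced limits \cite{MP,BhM}. For linear equations, the approximation of boundary data by interior sources is discussed in \cite{MPU}.

The difficulty is fast growth. If $f(u)=e^u$, a single scale at which $u$ has height $t$ and is stable converts only a fraction of order $1/t$ of the mass. The solution must therefore be kept at a critical height over an unbounded number of scales. We achieve this by punching holes in the boundary data, with radii chosen by a fixed point condition, and by proving that each hole is paid for by mass of $\rho f(u)$.

Section 2 contains linear estimates and the convergent case. The local construction is in Section 3, and the theorems are proved in Section 4.

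\section{Linear estimates and the subcritical case}

We put $n=N-1$, so that $q=1+2/n$. We denote by $\sigma$ the surface measure, set $S(a,r)=\bd\cap B(a,r)$, and fix $x_0\in\Om$. Unless otherwise stated, $c$ and $C$ depend only on $\Om$ and $x_0$. The Poisson and Green kernels satisfy the classical estimates (see \cite{BVV,MV})
\begin{equation}\label{P}
c\,\rho(x)|x-a|^{-N}\le P(x,a)\le C\rho(x)|x-a|^{-N},\qquad G(x_0,y)\ge c\rho(y),
\end{equation}
\begin{equation}\label{G}
G(x,y)\le C\min\big\{\rho(x)|x-y|^{1-N},\ \rho(x)\rho(y)|x-y|^{-N}\big\}.
\end{equation}

For $a\in\bd$ and small $R>0$, let $\omega(r)=\min\{1,(R/r)^n\}$; we also write $\omega$ for the function $\omega(|x-a|)$. Integrating \eqref{P} gives
\begin{equation}\label{P1}
\begin{gathered}
\PP[\chi_{S(a,R)}]\le C\omega\ \text{ in }\Om,\qquad
\PP[\chi_{S(a,R)}]\ge c\,\omega\ \text{ if }\rho(x)\ge\tfrac12|x-a|,\\
\PP[\chi_{S(a,R)}]\le CR^nP(\cdot,a)\ \text{ if }|x-a|\ge2R .
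\end{gathered}
\end{equation}
It also gives a constant $A_1\ge2$ such that, for all $a\in\bd$ and $r>0$,
\begin{equation}\label{P2}
\PP[\chi_{\bd\setminus S(a,A_1r)}]\le\tfrac18\quad\text{in }\Om\cap\overline B(a,r).
\end{equation}

\begin{lemma}\label{lin}
{\rm(i)} For small $\ell>0$, $\GG[\chi_{\{\rho<\ell\}}]\le C\ell^2$.

\noindent{\rm(ii)} If $H\ge0$ is nonincreasing on $(0,\infty)$, constant on $(0,R)$ and zero near infinity, then
$$\GG[H(|\cdot-a|)](x)\le\frac{C\rho(x)}{\max\{R,|x-a|\}^N}\int_0^\infty H(r)r^Ndr .$$
\end{lemma}

\begin{proof}
(i) With $\zeta_0=\GG[1]$, Hopf's lemma gives
$$-\Delta\big(\ell^2(1-e^{-\zeta_0/\ell})\big)=e^{-\zeta_0/\ell}(|\nabla\zeta_0|^2+\ell)\ge c\chi_{\{\rho<\ell\}}.$$
(ii) By superposition we may take $H=\chi_{(0,r)}$ with $r\ge R$. By \eqref{G}, the potential is at most $C\rho(x)r$ if $|x-a|\le2r$, and at most $C\rho(x)r^{N+1}|x-a|^{-N}$ otherwise.
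\end{proof}

\begin{proposition}\label{sub}
Assume that the integral in \eqref{sup} converges. Then a weak solution of \eqref{eq} with data $g\in L_+^\infty(\bd)$ is bounded in terms of $\Om$, $f$ and upper bounds for $\|g\|_\infty$ and $\int_\Om\rho f(u)$.
\end{proposition}

\begin{proof}
Put
$$\alpha(s)=\int_{\{u>s\}}\rho,\qquad M(s)=\int_{\{u>s\}}\rho f(u),\qquad \Psi(s)=\int_s^\infty f(\tau)\tau^{-1-q}d\tau.$$
For $s\ge\|g\|_\infty$, Kato's inequality up to the boundary \cite[Ch.~1]{MV} gives $(u-s)_+\le\GG[f(u)\chi_{\{u>s\}}]$. The Marcinkiewicz estimate \cite{GV,BVV}
$$\int_{\{\GG[h]>\tau\}}\rho\le C\tau^{-q}\|\rho h\|_{L^1}^q$$
then yields $\alpha(\tau)\le CM(s)^q\big(\frac{s'}{s'-s}\big)^q\tau^{-q}$ for $\tau\ge s'>s$. Hence
$$M(s')=f(s')\alpha(s')+\int_{s'}^\infty\alpha f'\,d\tau\le C\Big(\frac{s'}{s'-s}\Big)^q\Psi(s')M(s)^q .$$
So the numbers $M_k=M((2-2^{-k})s)$ satisfy $M_{k+1}\le C2^{qk}\Psi(s)M_k^q$. They tend to $0$ if $\Psi(s)M_0^{q-1}$ is small enough, which holds for large $s$. Then $M(2s)=0$, and Kato's inequality gives $u\le2s$.
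\end{proof}

\section{Boundary cells}

\subsection{Statement and common estimates}

In this section we assume \eqref{sup}. We fix $\kappa=\kappa(\Om)>0$ for which Hardy's inequality holds in the form
\begin{equation}\label{hardy}
2\kappa\int_\Om\rho^{-2}\xi^2\le\int_\Om|\nabla\xi|^2\qquad\text{for all }\xi\in H^1_0(\Om).
\end{equation}
The next lemma provides a cell which acts from afar like a Dirac mass of size at most $C_0m$, while $\rho f(u)$ carries a mass at least $c_0m$. The function $T$ is a ceiling for the solution, and $F$ is the rule which adjusts the boundary data. The space $C(\Om)$ carries the topology of locally uniform convergence.

\begin{lemma}\label{cell}
There are $C_0,c_0>0$, depending only on $\Om$, and a function $m=m(t)>0$ tending to $0$ as $t\to\infty$, with the following property. Let $K\ge1$ and let $t\geq t_0(\Om,f,K)$. Let $a\in\bd$, $m/K\le s^n\le Km$ and $U=\Om\cap B(a,s)$. Then there exist
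\begin{itemize}
\item a bounded Borel function $T\ge0$ on $U$,
\item a nonempty finite-dimensional compact convex set $\Pi$ and a continuous map $F:\Pi\times C(\Om)\to\Pi$,
\item a continuous map $r\mapsto\psi_r$ from $\Pi$ to $L^1(\bd)$, with $0\le\psi_r\le2t\chi_{S(a,s)}$,
\end{itemize}
such that the following hold.

\noindent{\rm(i)} For all $r\in\Pi$, $\ \PP[\psi_r]+\GG[f(T)\chi_U]\le C_0mP(\cdot,a)$ in $\Om\setminus U$.

\noindent{\rm(ii)} Let $0\le u\in C(\Om)$, $r=F(r,u)$ and $\nu=f(\min\{u,T\})\chi_U$. Suppose that $u-\PP[\psi_r]-\GG[\nu]$ is harmonic in $U$, with values in $[0,K]$ there. Then $u\le T$ in $U$, and $\int_\Om\rho\,\nu\ge c_0m$.

\noindent{\rm(iii)} If $f(u)=\lambda e^u$, then $\rho^2f(T)\le\kappa$ in $U$.
\end{lemma}

The proof occupies the rest of the section. It involves a small constant $\ep=\ep(\Om)$, of which the constants $c,C$ are independent. We always take $t$ large, in particular $t\ge8K$. By \eqref{sup}, the nondecreasing function
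$$\Phi(t)=\int_1^\infty f(\min\{\tau,t\})\,\tau^{-1-q}d\tau$$
tends to infinity. In each of the two cases below we choose $R=R(t)>0$ so that
\begin{equation}\label{m}
m=tR^n,\qquad m^{q-1}\Phi(t)\le C\ep .
\end{equation}
Thus $m\to0$, $s\to0$ and $s/R\ge(t/K)^{1/n}\to\infty$ as $t\to\infty$. For $\theta>0$, the substitution $\tau=\theta mr^{-n}$ gives
\begin{equation}\label{cv}
\int_0^sf(\theta t\omega(r))\,r^Ndr=\frac{(\theta m)^q}{n}\int_{\theta m/s^n}^\infty f(\min\{\tau,\theta t\})\,\tau^{-1-q}d\tau .
\end{equation}
Let $T^\circ=\max\{2K,t\omega\}\le t$. The same substitution shows that
$$\int_0^sf(T^\circ)r^Ndr\le m^q\big(K^qf(2K)+\Phi(t)\big)\le2m^q\Phi(t).$$
By Lemma \ref{lin}(ii) and \eqref{m},
\begin{equation}\label{T0}
\GG[f(T^\circ)\chi_U]\le C\ep\min\{t\omega,\ mP(\cdot,a)\}\quad\text{in }\Om .
\end{equation}
By \eqref{P1} we can fix $c_1,c_2\in(0,1)$, depending only on $\Om$, such that $c_1\PP[\chi_{S(a,R)}]\le\omega/4$ in $\Om$ and $c_1\PP[\chi_{S(a,R)}]\ge c_2\omega$ where $\rho(x)\ge|x-a|/2$. For each $t$ we distinguish two cases.

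\subsection{Slow growth}

Suppose that $\Phi(c_2t)\ge\Phi(t)/2$. Define $m$, and hence $R$, by $m^{q-1}\Phi(t)=\ep$. Let $\Pi$ be a point, $\psi=c_1t\chi_{S(a,R)}$ and $T=T^\circ$. Property (i) follows from \eqref{P1} and \eqref{T0}.

If $u$ is as in (ii) and $\ep$ is small, then $u\le K+t\omega/2\le T$ in $U$. Moreover $u\ge c_2t\omega$ in the part of $U$ where $\rho(x)\ge|x-a|/2$. Integrating over this part and using \eqref{cv}, we get for large $t$
$$\int_\Om\rho\,\nu\ge c\,m^q\big(\Phi(c_2t)-\Phi(K)\big)\ge c\,\ep m .$$
This proves (ii). When $f(u)=\lambda e^u$ this case does not occur for large $t$, since $\Phi(c_2t)/\Phi(t)\le t^qe^{(c_2-1)t}$.

\subsection{Fast growth and perforated data}

Suppose that $\Phi(c_2t)<\Phi(t)/2$. Then
\begin{equation}\label{fast}
\Phi(t)\le2\big(\Phi(t)-\Phi(c_2t)\big)\le2f(t)\int_{c_2t}^\infty\tau^{-1-q}d\tau\le Cf(t)t^{-q}.
\end{equation}

\noindent{\it Step 1. Levels and scales.} Let $L\ge1$ be the least integer with $f(3t)\le4^Lf(t)$. Put $T_0=t$ and $T_k=3t$ for $k\ge L$. For $0<k<L$, choose $T_k\in(t,3t)$ with $f(T_k)=4^kf(t)$. The gaps $T_{j+1}-T_j$ may be irregular, so we smooth them and define
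$$D_k=\sum_{j\ge0}2^{-|j-k|/4}(T_{j+1}-T_j),\qquad \ell_k=2^{-k}\Big(\frac{\ep D_k}{f(t)}\Big)^{1/2}\qquad(k\geq0).$$
Then
\begin{equation}\label{D}
\sum_{k\ge0}D_k\le Ct,\qquad2^{-1/4}\le\frac{D_{k+1}}{D_k}\le2^{1/4},\qquad2^{-9/8}\le\frac{\ell_{k+1}}{\ell_k}\le2^{-7/8},
\end{equation}
\begin{equation}\label{fT}
f(T_k)\le\ep D_k\ell_k^{-2},\quad\text{with equality if }k<L .
\end{equation}
Let $R=A_2\ell_0$, where $A_2=A_2(\Om)\ge2A_1$ is so large that, by \eqref{P1},
\begin{equation}\label{A2}
2\PP[\chi_{S(a,A_1\ell_0)}]\le\omega/4\quad\text{in }\Om\setminus B(a,R).
\end{equation}
Condition \eqref{m} holds, because \eqref{fast} gives
$$m^{q-1}\Phi(t)=t^{q-1}R^2\Phi(t)\le CR^2f(t)/t\le C\ep D_0/t\le C\ep.$$

Define $T=T_k$ on $B(a,R)\cap\{\ell_{k+1}\le\rho<\ell_k\}$ for $k\ge1$, and $T=T^\circ$ in the rest of $U$. Then $f(T)\le f(T^\circ)+h$, where
$$h=\sum_{k\ge1}\ep D_k\ell_k^{-2}\chi_{B(a,R)\cap\{\rho<\ell_k\}} .$$
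By Lemma \ref{lin}(i) and \eqref{D}, $\GG[h]\le C\ep t$. Also $\int\rho h\le C\ep m$, so $\GG[h]\le C\ep mP(\cdot,a)$ outside $B(a,2R)$ by \eqref{G}. Together with \eqref{T0}, this gives for small $\ep$
\begin{equation}\label{GT}
\GG[f(T)\chi_U]\le t\omega/8\ \text{ in }\Om,\qquad\GG[f(T)\chi_U]\le CmP(\cdot,a)\ \text{ in }\Om\setminus U .
\end{equation}

If $f(u)=\lambda e^u$, the gaps are at most $\ln4$, so $D_k\le C$ and $\rho^2f(T_k)\le C\ep$ where $\rho<\ell_k$. Since $\tau^{-2/n}e^\tau$ increases for $\tau\ge2$, we have $|x-a|^2f(t\omega)\le R^2f(t)\le C\ep$ where $t\omega\ge2K$. Finally $s^2f(2K)\to0$. This proves (iii).

\medskip
\noindent{\it Step 2. The holes.} For $0\le k<L$, let $Z_k$ be a maximal $\ell_k$-separated subset of $S(a,2R)$ containing $a$. It has at most $C(R/\ell_k)^n$ points. To $y\in Z_k$ we attach a radius $r_{k,y}\in[0,A_2\ell_k]$ and the compact set
$$W_{k,y}=\{x\in\Om:\ |x-y|\le A_2\ell_k,\ \rho(x)\ge\ell_{k+1}\}\subset U.$$
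Let $\Pi$ be the box of all families $r=(r_{k,y})$. Define
$$E_r=\bigcup_{k,y}S(y,A_1r_{k,y}),\qquad\psi_r=2t\chi_{S(a,A_1\ell_0)\setminus E_r},$$
and let $F(r,u)_{k,y}$ be the point of $[0,A_2\ell_k]$ nearest to
$$r_{k,y}+\max_{W_{k,y}}u-T_k .$$
These maps are continuous, and (i) follows from \eqref{P1} and \eqref{GT}.

From now on $u,r,\nu$ are as in (ii). By \eqref{P2} and \eqref{GT},
\begin{equation}\label{low}
u\le K+t/4+t/8\le t/2\quad\text{in }\Om\cap\overline B(y,r_{k,y}).
\end{equation}
If $\max_{W_{k,y}}u>T_k$, the equation $r=F(r,u)$ forces $r_{k,y}=A_2\ell_k$, which contradicts \eqref{low}. If $\max_{W_{k,y}}u<T_k$, it forces $r_{k,y}=0$. Hence
\begin{equation}\label{touch}
\max_{W_{k,y}}u\le T_k,\quad\text{with equality whenever }r_{k,y}>0 .
\end{equation}

We deduce that $u\le T$ in $U$. The set $W_{0,a}$ contains $B(a,R)\cap\{\rho\ge\ell_1\}$, where $T=T_0$. For $1\le k<L$, the sets $W_{k,y}$ cover $B(a,R)\cap\{\ell_{k+1}\le\rho<\ell_k\}$. In $B(a,R)\cap\{\rho<\ell_L\}$ we have $u\le K+2t+t/8\le3t=T$. In $U\setminus B(a,R)$, \eqref{A2} and \eqref{GT} give $u\le K+t\omega/2\le T$. In particular $-\Delta u=\nu=f(u)$ in $U$.

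Next, the holes have large total size. The point $x_1=a+\ell_0\nn(a)$ lies in $W_{0,a}$, so by \eqref{touch} and \eqref{P2},
$$t\ge u(x_1)\ge2t\big(\tfrac78-\PP[\chi_{E_r}](x_1)\big).$$
Thus $\PP[\chi_{E_r}](x_1)\ge3/8$. As $P(x_1,\cdot)\le C\ell_0^{-n}$, we get
\begin{equation}\label{many}
t\sum_{k,y}r_{k,y}^n\ge c\,m .
\end{equation}

\medskip
\noindent{\it Step 3. The cost of a hole.} Let $A_3=3A_2^2$. For $\delta\in(0,1)$, put
$$V_{k,y}=\{x\in\Om:\ |x-y|\le4A_3\ell_k,\ \rho(x)\ge\delta\ell_k\}.$$
We claim that, with $C_\delta$ depending only on $\Om$ and $\delta$,
\begin{equation}\label{cost}
t\,r_{k,y}^n\le C(\ep+\delta^{1/6})D_k\ell_k^n+\frac{C_\delta}{\ep}\int_{V_{k,y}}\rho\,\nu .
\end{equation}
We may assume $r_{k,y}>0$. By \eqref{touch} there is $x^*\in W_{k,y}$ with $u(x^*)=T_k$.

We first record two pointwise bounds in $U$. Where $\rho\ge\ell_{k+1}$ we have $u\le T_k$. Where $\ell_{j+1}\le\rho<\ell_j$ with $j>k$, we have $u\le T_j$ and, by the definition of $D_k$ and \eqref{D},
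$$\max\{T_j-T_k,\,D_j\}\le2^{(j-k)/4}D_k\le(\ell_k/\rho)^{1/3}D_k .$$
With \eqref{fT}, it follows that in $U\cap\{\rho\le4A_3\ell_k\}$
\begin{equation}\label{pt}
(u-T_k)_+\le D_k(\ell_k/\rho)^{1/3},\qquad\nu\le C\ep D_k\ell_k^{1/3}\rho^{-7/3}.
\end{equation}

Take coordinates with $y=0$ and $\nn(y)=e_N$, and consider the tangent balls
$$Q_\varrho=B(\varrho e_N,\varrho),\qquad A_3\ell_k\le\varrho\le2A_3\ell_k.$$
Near $0$ the signed distance to $\bd$ equals $x_N+O(|x|^2)$, and $x_N\ge|x|^2/(2\varrho)$ in $\overline{Q_\varrho}$. Hence, for large $t$, we have $\overline{Q_\varrho}\setminus\{0\}\subset U$ and
\begin{equation}\label{geo}
x_N/2\le\rho(x)\le2x_N,\qquad\rho(x)\ge c|x|^2/\ell_k\qquad\text{in }\overline{Q_\varrho}.
\end{equation}
Also $x_N^*\ge\ell_k/3$, so that
$$\varrho^2-|x^*-\varrho e_N|^2=2\varrho x_N^*-|x^*|^2\ge\varrho\ell_k/3 .$$
Thus $x^*\in Q_\varrho$ and $\dist(x^*,\partial Q_\varrho)\ge\ell_k/6$. The Poisson kernel of $Q_\varrho$ at $x^*$ therefore lies between $c\ell_k^{-n}$ and $C\ell_k^{-n}$.

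The function $u-T_k$ is bounded and continuous in $\overline{Q_\varrho}\setminus\{0\}$. It vanishes at $x^*$, and by \eqref{low} it is at most $-t/2$ on a part of $\partial Q_\varrho$ of area at least $c\,r_{k,y}^n$. Green's representation formula in $Q_\varrho$ at the point $x^*$ gives
\begin{equation}\label{rep}
c\,t\,r_{k,y}^n\le\int_{\partial Q_\varrho}(u-T_k)_+\,d\sigma+\ell_k^n\int_{Q_\varrho}G_{Q_\varrho}(x^*,x)\,\nu(x)\,dx .
\end{equation}

The last term is at most $C\ep D_k\ell_k^n$. Indeed $G_{Q_\varrho}(x^*,x)\le Cx_N|x-x^*|^{1-N}$. By \eqref{pt}, \eqref{geo} and scaling to $\ell_k=1$, it suffices to bound $\int_{Q_\varrho}x_N^{-4/3}|x-x^*|^{1-N}dx$. The singularity at $x^*$ is integrable. So is the one at $0$, because the section of $Q_\varrho$ at height $x_N$ has area at most $Cx_N^{n/2}$, and $n/2-4/3>-1$.

On $\partial Q_\varrho\cap\{\rho<\delta\ell_k\}$, \eqref{pt} and \eqref{geo} give $|x|\le C\delta^{1/2}\ell_k$ and $(u-T_k)_+\le CD_k(\ell_k/|x|)^{2/3}$. This part of the sphere contributes at most $C\delta^{1/6}D_k\ell_k^n$ to \eqref{rep}.

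The rest of the sphere contributes at most $\delta^{-1/3}D_k\,\sigma(\partial Q_\varrho\cap V')$, where $V'=V_{k,y}\cap\{u>T_k\}\cap\overline{Q_{2A_3\ell_k}}$. We average over $\varrho$. The spheres are the level sets of $|x|^2/(2x_N)$, whose gradient is bounded by $C_\delta$ on $V'$. By the coarea formula, the average contribution is at most $C_\delta D_k\ell_k^{-1}|V'|$. On $V'$, the equality in \eqref{fT} gives
$$\rho\,\nu\ge\delta\ell_kf(T_k)=\delta\ep D_k\ell_k^{-1}.$$
This proves \eqref{cost}.

\medskip
\noindent{\it Step 4. Conclusion.} By \eqref{D} and the separation of $Z_k$, each point belongs to at most $C_\delta$ of the sets $V_{k,y}$. We sum \eqref{cost} and use \eqref{many}, $\#Z_k\le C(R/\ell_k)^n$ and $\sum D_k\le Ct$:
$$c\,m\le C(\ep+\delta^{1/6})m+\frac{C_\delta}{\ep}\int_\Om\rho\,\nu .$$
Fixing $\ep$ and $\delta$ small in terms of $\Om$, we obtain $\int\rho\,\nu\ge c_0m$. Lemma \ref{cell} is proved.\hfill$\square$

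\section{Erasing the boundary data}

\subsection{Removing a fixed fraction}

In this subsection we assume \eqref{sup} and fix $g$ and $\Gamma$. Let $\mathcal B$ be the set of bounded solutions of \eqref{eq} with trace $g+\varphi$, for some $\varphi\in L_+^\infty(\bd)$ satisfying \eqref{phi}. For such a solution $v$, put $\mathcal T(v)=\PP[\varphi](x_0)>0$. Let
$$\Om_j=\{x\in\Om:\dist(x,\Gamma)\ge1/j\},\qquad Y=\{z\in W^{2,2N}(\Om):z=0\text{ on }\bd\setminus\Gamma\}.$$
Since elements of $Y$ are free on $\Gamma$, the usual Runge duality argument removes any need for nondegeneracy.

\begin{lemma}\label{runge}
If $V\in L^\infty(\Om)$, then $-\Delta-V:Y\to L^{2N}(\Om)$ has a bounded linear right inverse.
\end{lemma}

\begin{proof}
The restriction to functions vanishing on $\bd$ is Fredholm, so it suffices to show that the range is dense. Let $\phi$ annihilate the range. Then $\phi=\GG[V\phi]$, so by elliptic regularity $\phi\in W^{2,2N}(\Om)$ and $\phi|_{\bd}=0$. Green's formula now gives $\partial\phi/\partial\nn=0$ on $\Gamma$. The extension of $\phi$ by zero across $\Gamma$ satisfies $|\Delta\phi|\le\|V\|_\infty|\phi|$, and it vanishes by unique continuation.
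\end{proof}

\begin{proposition}\label{step}
There is $c_*\in(0,1)$, depending only on $\Om$ and $x_0$, with the following property. Let $v\in\mathcal B$ and $a_0\in\Gamma$. For every small $\eta>0$ and all large $t$ there is $u^t\in\mathcal B$ such that

\noindent{\rm(a)} $\mathcal T(u^t)\le(1-c_*)\mathcal T(v)$;

\noindent{\rm(b)} $\limsup_{t\to\infty}\sup_{\Om_j}|u^t-v|\le\eta$ for every $j$;

\noindent{\rm(c)} $\sup_{\Om\cap B(a_0,1/j)}u^t\to\infty$ as $t\to\infty$, for every $j$;

\noindent{\rm(d)} if $f(u)=\lambda e^u$, there are a constant $K$ and sets $U^t\subset\Om$ with $\sup_{U^t}\rho\to0$, such that $u^t\le K$ outside $U^t$ and $\rho^2f(u^t)\le\kappa$ in $U^t$.
\end{proposition}

\begin{proof}
{\it Step 1. Placing the cells.} Let $g+\varphi$ be the trace of $v$, and $m=m(t)$. By \eqref{P} there is $C_P=C_P(\Om)$ such that $P(x,a)\le C_PP(x,y)$ whenever $|y-a|\le|x-a|$. Put $C_1=2C_0C_P$.

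Choose a compact set $\Gamma'\subset\Gamma$ which contains $a_0$ and carries at least half of $\int\varphi\,d\sigma$. For large $t$ and each $a\in\Gamma'$, there is $s(a)$ with
$$S(a,s(a))\subset\Gamma,\qquad\int_{S(a,s(a))}\varphi\,d\sigma=C_1m,\qquad m/K\le s(a)^n\le Km .$$
Here $K\ge1+\|v\|_\infty+\|\varphi\|_\infty$ is independent of $t$ and $a$. Besicovitch's covering theorem provides disjoint balls $B(a_i,s(a_i))$, $1\le i\le J$, such that $JC_1m\ge c\int\varphi\,d\sigma$. Hence
\begin{equation}\label{J}
Jm\ge c\,\mathcal T(v).
\end{equation}
If none of these balls meets $B(a_0,s(a_0))$, we add that ball to the family.

Apply Lemma \ref{cell} to each ball, and denote the resulting objects by $U_i$, $T^i$, $\Pi_i$, $F_i$, $\psi^i_r$. Let $U^t=\bigcup U_i$ and $\varphi_i=\varphi\chi_{S(a_i,s(a_i))}$. For $r_i\in\Pi_i$ and $0\le\nu_i\le f(T^i)\chi_{U_i}$, put
$$h_i=\PP[\psi^i_{r_i}]+\GG[\nu_i],\qquad\beta_i=\frac{h_i(x_0)}{\PP[\varphi_i](x_0)},\qquad w=\sum_i\big(h_i-\beta_i\PP[\varphi_i]\big).$$
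By Lemma \ref{cell}(i) and the choice of $C_1$,
\begin{equation}\label{half}
h_i\le\tfrac12\PP[\varphi_i]\ \text{ in }\Om\setminus U_i,\qquad0\le\beta_i\le\tfrac12 .
\end{equation}

We claim that for every $j$, uniformly in the $r_i$ and $\nu_i$,
\begin{equation}\label{w}
\sup_{\Om_j}|w|\to0\quad\text{as }t\to\infty .
\end{equation}
Let $\mathcal M(x,y)=G(x,y)/G(x_0,y)$, extended by $P(x,y)/P(x_0,y)$ for $y\in\bd$. By boundary regularity of harmonic functions and Hopf's lemma, $\mathcal M(x,\cdot)$ is Lipschitz in a neighborhood of $\overline\Gamma$ in $\overline\Om$, uniformly for $x\in\Om_j$. The $i$-th term of $w(x)$ is the integral of $\mathcal M(x,\cdot)$ against a signed measure on $\overline{U_i}$. This measure has total mass zero by the choice of $\beta_i$, and total variation at most $2h_i(x_0)\le\PP[\varphi_i](x_0)$. Therefore $|w|\le C_j\mathcal T(v)\max_is(a_i)$ in $\Om_j$, which proves \eqref{w}.

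\medskip
\noindent{\it Step 2. The fixed point.} Normalize the norm of $Y$ so that $\|z\|_\infty\le\|z\|_Y$. By \eqref{G} and \eqref{P},
$$|z|\le\|z\|_\infty\PP[\chi_\Gamma]+C\rho\|\Delta z\|_{L^{2N}}\le C_\Gamma\|z\|_Y\PP[\chi_\Gamma].$$
So, if $\eta$ is small and $\|z\|_Y\le\eta$, then $|z|\le\PP[\varphi]/4$ in $\Om$ and $|z|\le\varphi/4$ a.e.\ on $\bd$.

Let $\mathcal K$ be the set of all $(z,(\nu_i),(r_i))$ with $\|z\|_Y\le\eta$ and $\nu_i,r_i$ as in Step 1. With the weak topologies of $Y$ and $L^{2N}(\Om)$, it is convex, compact and metrizable. To a point of $\mathcal K$ we associate the function
$$u=v+w+z .$$
Since $v\ge\PP[\varphi]$, \eqref{half} implies
\begin{equation}\label{K}
0\le u\le K\ \text{ in }\Om\setminus U^t,\qquad0\le u-h_i\le K\ \text{ in }U_i .
\end{equation}
Let $\mathcal R$ be a right inverse of $-\Delta-f'(v)$ given by Lemma \ref{runge}, and define
\begin{gather*}
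\tilde z=\mathcal R\big[f(u)\chi_{\Om\setminus U^t}-f(v)-f'(v)z\big],\\
\tilde\nu_i=f(\min\{u,T^i\})\chi_{U_i},\qquad\tilde r_i=F_i(r_i,u).
\end{gather*}

The argument of $\mathcal R$ is the sum of $f(v+z)-f(v)-f'(v)z$ and $f(u)\chi_{\Om\setminus U^t}-f(v+z)$. The first term is $o(\eta)$ in $L^\infty$, independently of $t$. The second is bounded by $f(K)$, and by \eqref{w} it tends to $0$ in $L^{2N}$ as $t\to\infty$, uniformly on $\mathcal K$. Taking $\eta$ small and then $t$ large, we get $\|\tilde z\|_Y\le\eta$. So we have a map of $\mathcal K$ into itself.

Along a convergent sequence in $\mathcal K$, the functions $u$ converge boundedly and locally uniformly in $\Om$. The map is therefore continuous, and it has a fixed point by the Schauder--Tychonoff theorem. Let $u=u^t$ be the corresponding function.

\medskip
\noindent{\it Step 3. Properties of the fixed point.} We have $-\Delta z=f(u)\chi_{\Om\setminus U^t}-f(v)$, whence
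$$-\Delta u=f(u)\chi_{\Om\setminus U^t}+\sum_i\nu_i.$$
Thus $u-h_i$ is harmonic in $U_i$. By \eqref{K} and Lemma \ref{cell}(ii), $\nu_i=f(u)\chi_{U_i}$ and $\int\rho\,\nu_i\ge c_0m$. So $u$ is a bounded solution of \eqref{eq}. Its trace is $g+\tilde\varphi$, where
$$\tilde\varphi=\varphi+z|_{\bd}+\sum_i(\psi_{r_i}^i-\beta_i\varphi_i)\ge\varphi/4$$
vanishes outside $\Gamma$. Hence $u\in\mathcal B$. The definition of $\beta_i$, together with \eqref{P} and \eqref{J}, gives
$$\mathcal T(u)=\mathcal T(v)+\PP[z|_{\bd}](x_0)-\sum_i\GG[\nu_i](x_0)\le(1-c)\mathcal T(v)+\eta .$$
This is (a), with $c_*=c/2$, if $\eta$ is small. Property (b) follows from \eqref{w}, and (d) from \eqref{K} and Lemma \ref{cell}(iii). Finally,
$$c_0m\le\int_{U_i}\rho f(u)\le C(Km)^qf\big(\sup\nolimits_{U_i}u\big).$$
As $q>1$ and $m\to0$, it follows that $\min_i\sup_{U_i}u\to\infty$. One of the $U_i$ lies within distance $3(Km)^{1/n}$ of $a_0$, so (c) holds.
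\end{proof}

\subsection{Density of solutions with prescribed trace}

\noindent{\it Proof of Theorem A.} Consider the Fr\'echet space of continuous functions on $\Om$ which are bounded on each $\Om_j$, with uniform convergence on each $\Om_j$. Let $\mathcal X$ be the closure of $\mathcal B$ in this space. It is a complete metric space containing $v$.

By interior estimates, every $u\in\mathcal X$ is a $C^2$ solution of \eqref{eq} with $u\ge\PP[g]$. By the Riesz decomposition, $u-\PP[g]-\GG[f(u)]$ is a nonnegative harmonic function. Call $\mathcal T(u)$ its value at $x_0$; this extends the earlier definition. Then $\mathcal T(u)=0$ exactly when $u$ has trace $g$. By Fatou's lemma, $\mathcal T$ is upper semicontinuous on $\mathcal X$.

Let $\Gamma_0$ be a countable dense subset of $\Gamma$. For $j\ge1$ and $a\in\Gamma_0$, the sets
$$\{u\in\mathcal X:\mathcal T(u)<1/j\},\qquad\{u\in\mathcal X:\sup\nolimits_{\Om\cap B(a,1/j)}u>j\}$$
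are open. They are also dense. Indeed, a nonempty open set $\mathcal O\subset\mathcal X$ meets $\mathcal B$, and by Proposition \ref{step}(b) we can apply that proposition any finite number of times without leaving $\mathcal O$. Since $c_*$ does not depend on the solution, (a) brings us into the first set. Property (c) brings us into the second.

By Baire's theorem, the intersection $\mathcal G$ of all these sets is a dense $G_\delta$ in $\mathcal X$. Its elements have trace $g$ and satisfy $\Sigma(u)=\overline\Gamma$. The dense sets $\mathcal B$ and $\mathcal G$ are disjoint, so $\mathcal X$ has no isolated point. Hence the intersection of $\mathcal G$ with any neighborhood of $v$ contains a Cantor set.\hfill$\square$

\medskip
\noindent{\it Proof of Theorem B.} Assume (i). Then (ii) is Proposition \ref{sub}, applied to $\lambda f$. If solutions $u_k$ with zero trace converge locally uniformly, then $\int\rho\lambda f(u_k)\le Cu_k(x_0)$ is bounded. By Proposition \ref{sub} the $u_k$ are uniformly bounded, and we may pass to the limit in $u_k=\GG[\lambda f(u_k)]$. This proves (iii).

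Conversely, assume \eqref{sup}. For small $\lambda$, the function $1+\GG[1]$ is a supersolution, so monotone iteration gives a bounded solution with trace $1$. Theorem A, with $g=0$ and $\Gamma=\bd$, shows that both (ii) and (iii) fail.\hfill$\square$

\medskip
\noindent{\it Proof of Corollary D.} We may assume $0\in\Om$. For $\theta<1$ close to $1$, the function $\theta^{2/(p-1)}v(\theta x)$, respectively $v(\theta x)+2\ln\theta$, solves the same equation and is continuous and positive on $\overline\Om$. It tends to $v$ locally uniformly as $\theta\to1$. Apply Theorem A to it, with $g=0$ and $\Gamma=\bd$.\hfill$\square$

\subsection{The Gelfand problem}

\noindent{\it Proof of Theorem C.} Let $f(u)=\lambda e^u$, $g=0$, and
$$\mathcal Q(u)=\sup\Big\{\int_\Om f(u)\xi^2:\ \xi\in C_c^\infty(\Om),\ \|\nabla\xi\|_{L^2}=1\Big\}.$$
Choose $\delta>0$ and $\lambda'$ with $\lambda e^\delta<\lambda'<\lambda^*$. Then $u_{\lambda'}+\delta$ is a supersolution of \eqref{eq}, so there is a solution $v_0\le u_{\lambda'}+\delta$ with trace $\delta\chi_\Gamma$. The stability of $u_{\lambda'}$ gives $\mathcal Q(v_0)\le\lambda e^\delta/\lambda'<1$. Fix $\Lambda>\max\{\kappa,\sup\rho^2f(v_0)\}$, so that $v_0$ belongs to
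$$\mathcal B'=\{v\in\mathcal B:\ \mathcal Q(v)<1,\ \sup\rho^2f(v)<\Lambda\}.$$

We claim that if $v\in\mathcal B'$, the solutions $u^t$ of Proposition \ref{step} belong to $\mathcal B'$ for $\eta$ small and $t$ large. By (b) and (d),
$$\limsup_{t\to\infty}\ \sup\rho^2f(u^t)\le\max\{\kappa,\ e^\eta\sup\rho^2f(v)\}.$$
Next, take a sequence $t\to\infty$ and functions $\xi_t$ with $\|\nabla\xi_t\|_{L^2}=1$. After extraction, $\xi_t\to\xi$ weakly in $H^1_0(\Om)$ and strongly in $L^2(\Om)$. By (b), (d) and dominated convergence,
$$\limsup\int_{\Om\setminus U^t}f(u^t)\xi_t^2\le e^\eta\mathcal Q(v)\|\nabla\xi\|_{L^2}^2 .$$
Since $\int_{U^t}\rho^{-2}\xi^2\to0$, (d) and \eqref{hardy} give
$$\limsup\int_{U^t}f(u^t)\xi_t^2\le\tfrac12\limsup\|\nabla(\xi_t-\xi)\|_{L^2}^2=\tfrac12\big(1-\|\nabla\xi\|_{L^2}^2\big).$$
Thus $\limsup\mathcal Q(u^t)\le\max\{e^\eta\mathcal Q(v),\frac12\}$, and the claim follows.

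The proof of Theorem A now applies with $\mathcal B'$ in place of $\mathcal B$. Every element of the closure of $\mathcal B'$ is smooth in $\Om$ and satisfies $\mathcal Q(u)\le1$ and $\lambda\rho^2e^u\le\Lambda$.\hfill$\square$

\medskip
The method leaves two questions open.

\smallskip
\noindent 1- Which compact sets, other than closures of open sets, occur as $\Sigma(u)$ for a weak solution $u\in C^2(\Om)$ of \eqref{gel}? For stable solutions, is the answer given by a capacity, as in the absorption problem of \cite{V}?

\smallskip
\noindent 2- For which measures, in place of the bounded function $g$, does the density statement of Theorem A remain true?

\end{document}
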